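\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[includehead,includefoot,margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
  \newtheorem{definition}[theorem]{Definition}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Strong subadditivity of the Monge--Amp\`ere capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Key words}: Monge--Amp\`ere capacity, strong subadditivity,
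plurisubharmonic envelopes, Choquet integral.}

\begin{abstract}
  We prove that the Bedford--Taylor capacity of any pseudoconvex
  domain in $\CC^n$ is strongly subadditive. As a consequence, its
  Choquet integral is sublinear. For $n\geq 2$ this is optimal in two
  respects. The capacity of the polydisc violates the next inequality
  in Choquet's hierarchy. Moreover, on every compact K\"ahler
  manifold, strong subadditivity fails for the global capacity of
  suitable multiples of the K\"ahler form. Both counterexamples come
  from an asymptotic formula for the capacity gained by adding a small
  ball to a compact set.
\end{abstract}

\maketitle

\section{Introduction}

In the early 1950's Choquet \cite{Ch} built his theory of capacities
on a family of inequalities satisfied by the Newtonian and Green
capacities. They imply the capacitability of Borel sets and the
convexity of the associated integral, and they allow one to read a
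capacity as the hitting function of a random set.

\begin{definition}\label{def}
  An increasing set function $c$ is \emph{strongly subadditive} if
  $$c(E\cup F)+c(E\cap F)\leq c(E)+c(F)$$
  for all Borel sets $E,F$. It is \emph{alternating of order $k$} if
  $$\sum_{J\subseteq\{1,\ldots,k\}}(-1)^{|J|}\,
  c\Big(A\cup\bigcup_{j\in J}E_j\Big)\leq 0$$
  for all compact sets $A,E_1,\ldots,E_k$. The case $k=2$ is strong
  subadditivity on compact sets.
\end{definition}

In several complex variables the place of the Green capacity is taken
by the capacity of Bedford and Taylor \cite{BT}. For a Borel subset
$E$ of a domain $\Omega\subseteq\CC^n$ it is given by
$$\Capa(E,\Omega)=\sup\Big\{\int_E(dd^cu)^n\ \Big|\ u\mbox{
  plurisubharmonic on }\Omega,\ -1\leq u\leq 0\Big\}\,.$$
On a compact K\"ahler manifold $(X,\omega)$, the same formula with
$\omega$-plurisubharmonic functions and the measures
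$(\omega+dd^cu)^n$ defines the capacity $\Capa_\omega$ of
Ko{\l}odziej \cite{Ko}, see also \cite{GZ05}. These capacities are
basic tools for the complex Monge--Amp\`ere equation; the book
\cite{GZ} gives an account.

Both are suprema of measures, and so they are subadditive. Strong
subadditivity is another matter. For $n=1$, Choquet derives it from a
pointwise inequality between equilibrium potentials, and
Thorbi\"ornson \cite{Th} showed that the corresponding inequality for
extremal plurisubharmonic functions is false. As far as we know, it
has not been decided for any $n\geq2$ whether the capacities
themselves are strongly subadditive.

We settle this question, and the answers for the two capacities turn
out to be different. In the local case we obtain the following (see
Theorem~\ref{main}).

\begin{theorem*}
  For every pseudoconvex domain $\Omega\subseteq\CC^n$, the capacity
  $\Capa(\,\cdot\,,\Omega)$ is strongly subadditive.
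\end{theorem*}

Green capacities are alternating of every order. Our second theorem
shows that in higher dimension the hierarchy stops at order two, and
that in the compact case it does not even reach this order (see
Theorems~\ref{order3} and~\ref{kahler}).

\begin{theorem*}
  Let $n\geq 2$.
  \begin{enumerate}[$(i)$]
  \item The capacity of the unit polydisc in $\CC^n$ is not
    alternating of order three.
  \item For every compact K\"ahler manifold $(X,\omega)$ of dimension
    $n$ there are arbitrarily large $\lambda>0$ such that
    $\Capa_{\lambda\omega}$ is not strongly subadditive.
  \end{enumerate}
\end{theorem*}

Nevertheless, $\Capa_\omega$ is within a factor $n+1$ of a canonical
strongly subadditive capacity (see Proposition~\ref{averaged}). This
suffices for the application to Choquet integrals in
Corollary~\ref{choquet}.

The first theorem is proved by comparing Monge--Amp\`ere energies
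instead of potentials, and the inequality that we use
(Theorem~\ref{submodular}) is close to earlier work. It rests on an
easy case of the differentiation formula of Berman and Boucksom
\cite{BB}. On compact K\"ahler manifolds it can also be deduced from
the Pythagorean formula and the contraction property of rooftop
envelopes due to Darvas \cite{Da}, and a similar inequality for total
masses is proved in \cite{DDL}. What we add is the consequence for the
Bedford--Taylor capacity and the two counterexamples.

\section{Envelopes and the Monge--Amp\`ere energy}

This section contains a general inequality for envelopes, from which
all our positive results will follow. We normalize $dd^c$ so that
$(dd^c\log|z|)^n$ is the unit mass at the origin, and we abbreviate
plurisubharmonic to psh. We treat two settings at once.

\begin{enumerate}
\item[(L)] $X$ is a bounded hyperconvex domain in $\CC^n$ and
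  $\omega=0$. We let $\cP$ be the set of bounded psh functions that
  tend to $0$ at $\partial X$ and have finite total Monge--Amp\`ere
  mass.
\item[(G)] $(X,\omega)$ is a compact connected K\"ahler manifold of
  dimension $n$. We let $\cP$ be the set of bounded $\omega$-psh
  functions.
\end{enumerate}

For a bounded $\omega$-psh function $u$ we put
$\MA(u)=(\omega+dd^cu)^n$. We recall some facts from \cite{BT,GZ}.
The measure $\MA(u)$ does not charge pluripolar sets, and it is weakly
continuous along uniformly bounded decreasing sequences and along
uniformly convergent ones. The comparison principle
$$\int_{\{u<v\}}\MA(v)\leq\int_{\{u<v\}}\MA(u)$$
holds for bounded $\omega$-psh functions in case (G). It holds on a
bounded domain provided that $\liminf(u-v)\geq0$ at the boundary. We
also have Demailly's inequality
\begin{align}\label{eq:max}
  \MA(\max(u,v))\geq\one_{\{u\geq v\}}\MA(u)\,.
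\end{align}

The Monge--Amp\`ere energy of $u\in\cP$ is
$$I(u)=\frac1{n+1}\sum_{j=0}^n\int_Xu\,(\omega+dd^cu)^j\wedge
\omega^{n-j}\,.$$
Integration by parts gives the well-known concavity inequalities
\begin{align}\label{eq:concave}
  \int_X(u-v)\MA(u)\leq I(u)-I(v)\leq\int_X(u-v)\MA(v)\,,
  \qquad u,v\in\cP\,,
\end{align}
see \cite{Ce,ACC} in case (L) and \cite{BB,GZ} in case (G).

\begin{definition}
  An \emph{obstacle} is a bounded lower semicontinuous function
  $f\leq0$ on $X$ with compact support. Its \emph{envelope} $Pf$ is
  the upper semicontinuous regularization of
  $$\sup\{v\mid v\mbox{ is }\omega\mbox{-psh and }v\leq f\}\,.$$
  We put $\cE(f)=-I(Pf)$.
\end{definition}

If $K$ is compact and $t\geq0$, then $-t\one_K$ is an obstacle.
Maxima, minima and convex combinations of two obstacles are
obstacles. The following standard lemma shows in particular that
$\cE(f)$ is well defined.

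\begin{lemma}\label{contact}
  Let $f$ be an obstacle. Then $Pf\in\cP$, we have $Pf\leq f$ outside
  a pluripolar set, and $\MA(Pf)$ is carried by $\{Pf=f\}$.
\end{lemma}

\begin{proof}
  Clearly $\inf f\leq Pf\leq0$. Regularization changes the supremum
  only on a pluripolar set \cite{BT}, and so $Pf\leq f$ outside such a
  set. The set $\{Pf<f\}$ is open. Each of its points lies in a small
  ball on which $\sup(Pf+\psi)<\inf(f+\psi)$, where $\psi$ is a local
  potential of $\omega$. Balayage on this ball preserves the family
  defining $Pf$. Hence $\MA(Pf)=0$ there, as in \cite[\S9]{BT}.

  In case (L), let $\rho$ be a negative psh exhaustion function. Then
  $Pf\geq M\rho$ for large $M$, so $Pf$ tends to $0$ at the
  boundary. By the maximum principle $Pf$ is either identically zero
  or everywhere negative. Thus $\MA(Pf)$ is carried by the support of
  $f$ and has finite mass.
\end{proof}

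The next lemma is the monotone case of the formula of Berman and
Boucksom \cite{BB}. We include the proof since our obstacles are not
continuous.

\begin{lemma}\label{formula}
  Let $f\geq g$ be obstacles and let $f_s=(1-s)f+sg$. Then
  $$\cE(g)-\cE(f)=\int_0^1\Big(\int_X(f-g)\MA(Pf_s)\Big)\,ds\,.$$
\end{lemma}

\begin{proof}
  Let $\mu(s)$ be the inner integral and let $s<s'$. By
  Lemma~\ref{contact} we have $Pf_s-Pf_{s'}\geq f_s-f_{s'}$ almost
  everywhere for $\MA(Pf_s)$, and the opposite inequality almost
  everywhere for $\MA(Pf_{s'})$. Now \eqref{eq:concave} yields
  $$(s'-s)\,\mu(s)\leq\cE(f_{s'})-\cE(f_s)\leq(s'-s)\,\mu(s')\,.$$
  Hence $\mu$ is nondecreasing, and $\cE(g)-\cE(f)$ lies between its
  lower and upper Riemann sums for every partition of $[0,1]$.
\end{proof}

Lowering an obstacle in one place can only decrease the mass carried
by the rest of it.

\begin{lemma}\label{shield}
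  Let $f\geq g$ be obstacles. Then $\MA(Pg)\leq\MA(Pf)$ on the set
  $\{f=g\}$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{contact}, at $\MA(Pg)$-almost every point of $\{f=g\}$
  we have $g=Pg\leq Pf\leq f=g$, and so $Pg=Pf$. Since
  $\max(Pg,Pf)=Pf$, the lemma follows from \eqref{eq:max}.
\end{proof}

\begin{theorem}\label{submodular}
  For any two obstacles $f$ and $g$ we have
  $$\cE(\min(f,g))+\cE(\max(f,g))\leq\cE(f)+\cE(g)\,.$$
\end{theorem}

\begin{proof}
  Let $d=\max(f-g,0)$ and consider the two segments of obstacles
  $$a_s=(1-s)f+s\min(f,g)=f-sd\,,\qquad
  b_s=(1-s)\max(f,g)+sg=\max(f,g)-sd\,.$$
  We have $a_s\leq b_s$, with equality on $\{d>0\}$. By
  Lemmas~\ref{formula} and~\ref{shield},
  \begin{align*}
    \cE(\min(f,g))-\cE(f)&=\int_0^1\!\!\int_Xd\,\MA(Pa_s)\,ds\\
    &\leq\int_0^1\!\!\int_Xd\,\MA(Pb_s)\,ds=\cE(g)-\cE(\max(f,g))\,.
    \qedhere
  \end{align*}
\end{proof}

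\section{Strong subadditivity for pseudoconvex domains}

We now express capacities in terms of $\cE$. In both settings, for a
Borel set $E\subseteq X$ and $t>0$ we let
$$\Capa^t(E)=\sup\Big\{\int_E\MA(u)\ \Big|\ u\mbox{ is
}\omega\mbox{-psh},\ -t\leq u\leq0\Big\}\,,\qquad
\cC^t(E)=\int_0^t\Capa^s(E)\,ds\,.$$
The integrand is nondecreasing in $s$. In case (G) we have
$\Capa^t=t^n\Capa_{\omega/t}$. In case (L) we have
$\Capa^t=t^n\Capa(\,\cdot\,,X)$, and so
\begin{align}\label{eq:local}
  \Capa(\,\cdot\,,X)=(n+1)\,\cC^1\,.
\end{align}

\begin{lemma}\label{energy}
  If $K\subseteq X$ is compact, then $\cC^t(K)=\cE(-t\one_K)$.
\end{lemma}

\begin{proof}
  Let $h=P(-s\one_K)$. By Lemma~\ref{formula} with $f=0$ and
  $g=-t\one_K$, it is enough to recall why
  $\int_K\MA(h)=\Capa^s(K)$, see \cite{BT,GZ05}. One inequality is
  clear since $-s\leq h\leq0$. For the other, let $u$ be $\omega$-psh
  with $-s\leq u\leq0$ and let $0<\theta<1$. Up to a pluripolar set,
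  $K$ is contained in $\{h<\theta u\}$. The comparison principle and
  Lemma~\ref{contact} give
  $$\theta^n\int_K\MA(u)\leq\int_{\{h<\theta u\}}\MA(\theta u)
  \leq\int_{\{h<0\}}\MA(h)\leq\int_K\MA(h)\,.$$
  We conclude by letting $\theta\to1$.
\end{proof}

Applying Theorem~\ref{submodular} to $-t\one_K$ and $-t\one_L$, we
obtain for all compact sets $K$ and $L$
\begin{align}\label{eq:compact}
  \cC^t(K\cup L)+\cC^t(K\cap L)\leq\cC^t(K)+\cC^t(L)\,.
\end{align}

\begin{theorem}\label{main}
  For every pseudoconvex domain $\Omega\subseteq\CC^n$, the capacity
  $\Capa(\,\cdot\,,\Omega)$ is strongly subadditive.
\end{theorem}

\begin{proof}
  We write $\Omega$ as an increasing union of bounded hyperconvex
  domains $\Omega_j$. By \eqref{eq:local} and \eqref{eq:compact}, each
  $\Capa(\,\cdot\,,\Omega_j)$ is strongly subadditive on compact sets.

  Let $K\subseteq\Omega$ be compact. For large $j$, let $h_j$ be the
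  envelope of $-\one_K$ in $\Omega_j$. These functions decrease to a
  psh function $h$ on $\Omega$ with $-1\leq h\leq0$. By the proof of
  Lemma~\ref{energy} and weak convergence,
  $$\limsup_j\Capa(K,\Omega_j)=\limsup_j\int_K\MA(h_j)\leq
  \int_K\MA(h)\leq\Capa(K,\Omega)\,.$$
  Since $\Capa(K,\Omega)\leq\Capa(K,\Omega_j)$, the capacities
  converge to $\Capa(K,\Omega)$. This proves the theorem for compact
  sets.

  Let now $E$ and $F$ be Borel sets, and let $\mu$ and $\nu$ be two of
  the measures appearing in the definition of the capacity. By inner
  regularity there are compact sets $K_i\subseteq E$ and
  $L_i\subseteq F$ such that $\mu(K_i\cup L_i)\to\mu(E\cup F)$ and
  $\nu(K_i\cap L_i)\to\nu(E\cap F)$. The compact case gives
  $$\mu(E\cup F)+\nu(E\cap F)\leq\Capa(E,\Omega)+\Capa(F,\Omega)\,,$$
  and we take the supremum over $\mu$ and $\nu$.
\end{proof}

In case (G) there is no identity like \eqref{eq:local}, and the same
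argument gives the following.

\begin{proposition}\label{averaged}
  On a compact K\"ahler manifold, $\cC^1$ is strongly subadditive and
  $$\cC^1\leq\Capa_\omega\leq(n+1)\,\cC^1\,.$$
\end{proposition}

\begin{proof}
  For $0<s\leq1$ we have $\MA(su)\geq s^n\MA(u)$. Hence
  $s^n\Capa_\omega\leq\Capa^s\leq\Capa_\omega$, which gives the two
  bounds. Given Borel sets $E$ and $F$, inner regularity provides
  increasing sequences of compact sets $K_i\subseteq E$ and
  $L_i\subseteq F$ such that
  $$\Capa^s(K_i\cup L_i)\to\Capa^s(E\cup F)\quad\mbox{and}\quad
  \Capa^s(K_i\cap L_i)\to\Capa^s(E\cap F)$$
  for all rational $s$. By monotonicity in $s$, this holds for all but
  countably many $s$. So we can pass to the limit in
  \eqref{eq:compact}.
\end{proof}

\section{The capacity added by a small ball}

In this section we show that the value of an extremal function at a
point can be recovered from the set function $\cC^t$. This turns
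inequalities between capacities into pointwise inequalities, which are
easy to test.

We work in either setting. Let $K\subseteq X$ be compact and let
$x\notin K$. We fix coordinates $z$ centered at $x$, we let
$B_r=\{|z|\leq r\}$, and we put
$$\Delta^t_r(K)=\Big(\log\frac1r\Big)^n
\big(\cC^t(K\cup B_r)-\cC^t(K)\big)\,.$$
We write $y_+=\max(y,0)$.

\begin{proposition}\label{ball}
  Let $u=P(-t\one_K)$ and let $0<\delta<a\leq t$. Assume that
  $|u+a|\leq\delta$ in a neighborhood of $x$. Then
  $$\int_0^t(\sigma-a-5\delta)_+^n\,d\sigma
  \leq\liminf_{r\to0}\Delta_r^t(K)\leq\limsup_{r\to0}\Delta_r^t(K)
  \leq\int_0^t(\sigma-a+4\delta)_+^n\,d\sigma\,.$$
  In particular, if $u$ is continuous at $x$ and $u(x)<0$, then
  $\Delta^t_r(K)\to(t+u(x))^{n+1}/(n+1)$.
\end{proposition}

\begin{proof}
  We choose $\rho>0$ such that $B_\rho$ is disjoint from $K$, such
  that $|u+a|\leq\delta$ on $B_\rho$, and such that $\omega=dd^c\psi$
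  near $B_\rho$ with $|\psi|\leq\delta$. For $r<\rho/2$ and
  $0\leq\sigma\leq t$ we let
  $$w=P(-t\one_K-\sigma\one_{B_r})\,,\qquad W=w+\psi\,,\qquad
  m_r(\sigma)=\int_{B_r}\MA(w)\,.$$
  By Lemmas~\ref{formula} and~\ref{energy},
  \begin{align}\label{eq:increment}
    \cC^t(K\cup B_r)-\cC^t(K)=\int_0^tm_r(\sigma)\,d\sigma\,.
  \end{align}
  We estimate $m_r(\sigma)$ in terms of $\gamma=(\log(\rho/r))^{-n}$,
  which is the capacity of $B_r$ relative to the interior of $B_\rho$.

  \medskip\noindent\textbf{Upper bound.} Since $w\leq u$, we have
  $W\leq-a+2\delta$ on $B_\rho$. Hence the psh function
  $W'=\max(W,-\sigma-2\delta)$ has oscillation at most
  $(\sigma-a+4\delta)_+$ there. On $B_r$ the measure $\MA(w)$ is
  carried by $\{w=-\sigma\}$, where $W\geq-\sigma-\delta$. By
  \eqref{eq:max},
  $$m_r(\sigma)\leq\int_{B_r}(dd^cW')^n\leq
  (\sigma-a+4\delta)_+^n\,\gamma\,.$$

  \medskip\noindent\textbf{Lower bound.} Let $g\leq0$ be an
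  $\omega$-psh function that is continuous on $X\setminus\{x\}$ and
  tends to $-\infty$ at $x$. In case (L) we take $\log|z|$ minus a
  constant, and in case (G) a small multiple of a cutoff of
  $\log|z|$. Fix $0<\eta<1$ and let $r$ be so small that
  $\eta g\leq-t$ on $B_r$. For every $\omega$-psh function
  $v\leq-t\one_K$, the function $(1-\eta)v+\eta(g-t)$ lies below the
  obstacle defining $w$. Therefore
  $$w\geq(1-\eta)u+\eta(g-t)\,.$$
  Choosing first $\eta$ and then $r$ small, independently of $\sigma$,
  we obtain $W\geq-a-3\delta$ on $B_\rho\setminus B_{\rho/2}$.

  Assume that $b=\sigma-a-5\delta$ is positive and let
  $$G=-a-3\delta+b\,\max\Big(\frac{\log(|z|/\rho)}{\log(\rho/r)},-1\Big)\,.$$
  The measure $(dd^cG)^n$ is carried by $\partial B_r$ and has mass
  $b^n\gamma$. We have $G\leq W$ on $B_\rho\setminus B_{\rho/2}$,
  while $W\leq-\sigma+\delta<G$ on $B_r$ outside a pluripolar set. The
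  comparison principle gives $b^n\gamma\leq\int_{B_\rho}\MA(w)$. On
  $B_\rho\setminus B_r$ the obstacle vanishes and $w\leq u<0$, so this
  set carries no mass. Hence
  $$m_r(\sigma)\geq(\sigma-a-5\delta)_+^n\,\gamma\,.$$

  \medskip

  Since $\gamma\,(\log(1/r))^n\to1$, the proposition follows from
  \eqref{eq:increment}.
\end{proof}

\section{Counterexamples in dimension at least two}

We begin with the inequality of order three. The pointwise phenomenon
behind its failure is the one found by Thorbi\"ornson \cite{Th}; we
use an explicit example with polydiscs.

\begin{theorem}\label{order3}
  For $n\geq2$, the capacity of the unit polydisc $X\subseteq\CC^n$ is
  not alternating of order three.
\end{theorem}

\begin{proof}
  Let
  $$Q(\alpha,\beta)=\big\{|z_1|\leq e^{-\alpha},\ |z_2|\leq
  e^{-\beta},\ |z_j|\leq\tfrac12\mbox{ for }j\geq3\big\}\,,$$
  and let $A=Q(4,4)$, $E=Q(1,5)$ and $F=Q(5,1)$. Let $S$ be one of the
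  sets $A$, $A\cup E$, $A\cup F$ and $A\cup E\cup F$. The function
  $u_S=P(-\one_S)$ is invariant under rotations of the coordinates, so
  it is a convex function of $(\log|z_1|,\ldots,\log|z_n|)$. In
  particular, it is continuous at
  $x=(e^{-1},e^{-1},\frac14,\ldots,\frac14)\notin S$, and
  $$\phi_S(\alpha,\beta)=u_S(e^{-\alpha},e^{-\beta},\tfrac14,\ldots,\tfrac14)$$
  is a nonpositive convex function on $(0,\infty)^2$.

  Since $\phi_S(4,4)=-1$, convexity along the diagonal gives
  $u_S(x)\leq-\frac14$. On the other hand,
  $u_A\geq u_{A\cup E}\geq\frac14\log|z_2|$ and
  $u_{A\cup F}\geq\frac14\log|z_1|$. Hence
  $$u_A(x)=u_{A\cup E}(x)=u_{A\cup F}(x)=-\tfrac14\,.$$
  For $S=A\cup E\cup F$ we have $\phi_S(1,5)=\phi_S(5,1)=-1$. Thus
  $\phi_S(3,3)\leq-1$, and so $u_S(x)\leq-\frac13$.

  Let $B_r$ be the ball of radius $r$ around $x$, and consider the sum
  in Definition~\ref{def} for $(E_1,E_2,E_3)=(E,F,B_r)$. By
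  \eqref{eq:local}, its product with $(\log(1/r))^n$ equals
  $$(n+1)\big(\Delta^1_r(A\cup E)+\Delta^1_r(A\cup F)-\Delta^1_r(A)
  -\Delta^1_r(A\cup E\cup F)\big)\,.$$
  By Proposition~\ref{ball}, the limit of this expression as $r\to0$
  is at least $(\frac34)^{n+1}-(\frac23)^{n+1}$. Hence the sum is
  positive for small $r$.
\end{proof}

We turn to compact K\"ahler manifolds.

\begin{theorem}\label{kahler}
  Let $(X,\omega)$ be a compact K\"ahler manifold of dimension
  $n\geq2$. There are arbitrarily large $\lambda>0$ such that
  $\Capa_{\lambda\omega}$ is not strongly subadditive.
\end{theorem}

The proof needs a local model, which we describe first. Choose local
coordinates $w$ in which $\omega$ has a potential
$\varphi=|w|^2+O(|w|^3)$. For small $\kappa>0$ we let
$$s_j=\frac1\kappa\log\frac{|w_j|}{\kappa^3}\,,\qquad
U=\{w\mid |s(w)|<20\}\,,\qquad N=\frac1{4\kappa^8}\,,$$
where $s=(s_1,\ldots,s_n)$. On $U$ we have
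$|w|^2=\kappa^6\sum_je^{2\kappa s_j}$. Hence $N\varphi$ differs from
$\frac12|s|^2$ by an affine function of $s$ and an error
$O(\kappa)$. Affine functions of $s$ are pluriharmonic. So, given
$\eta>0$, for all small enough $\kappa$ we have
\begin{align}\label{eq:model}
  N\omega=dd^c\psi\quad\mbox{on }U\,,\qquad\mbox{with}\quad
  \big|\psi-\tfrac12|s|^2\big|\leq\eta\,.
\end{align}

For $\Sigma\subseteq\RR^n$ we let $T(\Sigma)=\{w\in U\mid
s(w)\in\Sigma\}$, which is a union of real tori. If $\Sigma$ is finite
we also let
$$m(\Sigma,t)=\min_{p\in\RR^n}\max\Big(\tfrac12|p|^2,\
\max_{c\in\Sigma}\big(t+p\cdot c-\tfrac12|c|^2\big)\Big)\,.$$
Taking $p=0$ we see that $m(\Sigma,t)\leq t$.

\begin{lemma}\label{model}
  Let $\Sigma$ be a nonempty finite subset of $\{|s|\leq5\}$ and let
  $0<t\leq40$. Let $u$ be the envelope of $-t\one_{T(\Sigma)}$ with
  respect to $N\omega$. Then $|u+m(\Sigma,t)|\leq3\eta$ in a
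  neighborhood of $T(\{0\})$.
\end{lemma}

\begin{proof}
  Let $m=m(\Sigma,t)$ and let $p$ attain the minimum, so that
  $|p|<9$. On $U$ the function $v=p\cdot s-m-\psi-\eta$ is
  $N\omega$-psh and satisfies
  $$v\leq p\cdot s-m-\tfrac12|s|^2\leq-\tfrac12|s-p|^2\,.$$
  The first inequality gives $v\leq-t$ on $T(\Sigma)$. The second
  gives $v\leq0$ on $U$, and $v<-t$ for $|s|\geq18$. Hence
  $\max(v,-t)$ extends by $-t$ to an $N\omega$-psh function on $X$
  lying below the obstacle. This yields $u\geq v\geq-m-3\eta$ near
  $T(\{0\})$.

  For the opposite bound, let $v\leq-t\one_{T(\Sigma)}$ be any
  $N\omega$-psh function. We may assume that $v\geq-t$. Let $\phi(s)$
  be the maximum of the psh function $v+\psi$ on the torus
  $T(\{s\})$. Then $\phi$ is convex on $\{|s|<20\}$, and
  $$\phi(s)\leq\tfrac12|s|^2+\eta\,,\qquad
  \phi(c)\leq\tfrac12|c|^2-t+\eta\quad\mbox{for }c\in\Sigma\,.$$
  Let $q$ be a subgradient of $\phi$ at $0$, so that
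  $-\phi(0)\geq q\cdot s-\phi(s)$ for all $s$. If $|q|<20$, we take
  $s=q$ and $s\in\Sigma$ and find $-\phi(0)\geq m-\eta$. If
  $|q|\geq20$, we let $s\to20q/|q|$ and find
  $-\phi(0)\geq200-\eta\geq m-\eta$. The functions $\phi$ are convex
  and bounded independently of $v$, so they are equicontinuous at
  $0$. Therefore $v\leq-m+3\eta$ on a neighborhood of $T(\{0\})$ that
  does not depend on $v$, and the same bound holds for $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kahler}]
  We let
  $$\Sigma_1=\{(3,4,0,\ldots,0),\,(3,-4,0,\ldots,0)\}\,,\qquad
  \Sigma_2=\Sigma_1\cup\{(4,0,\ldots,0)\}\,.$$
  By convexity and symmetry, the minimum defining $m(\Sigma_i,t)$ is
  attained at a point $p=(-y,0,\ldots,0)$. Thus
  \begin{align*}
    m(\Sigma_1,t)&=\min_y\max\big(\tfrac12y^2,\ t-\tfrac{25}2-3y\big)\,,\\
    m(\Sigma_2,t)&=\min_y\max\big(\tfrac12y^2,\ t-\tfrac{25}2-3y,\ t-8-4y\big)\,.
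  \end{align*}
  For $t=16$ the minima are attained at $y=1$ and $y=4\sqrt2-4$,
  respectively. For $t=40$ both are attained at $y=5$. This gives
  \begin{align}\label{eq:values}
    m(\Sigma_1,16)=\tfrac12<24-16\sqrt2=m(\Sigma_2,16)\,,\qquad
    m(\Sigma_1,40)=m(\Sigma_2,40)=\tfrac{25}2\,.
  \end{align}

  We now take all capacities with respect to $N\omega$. Let
  $E=T(\Sigma_1)$ and $F=T(\Sigma_2)$, and let $B_r$ be a small ball
  around a point of $T(\{0\})$. The sets $E\cup B_r$ and $F$ have
  union $F\cup B_r$ and intersection $E$. We let
  $$d_r(\tau)=\Capa^\tau(E\cup B_r)+\Capa^\tau(F)-\Capa^\tau(F\cup
  B_r)-\Capa^\tau(E)\,,$$
  so that
  $$D_r(t):=\Delta^t_r(E)-\Delta^t_r(F)=
  \Big(\log\frac1r\Big)^n\int_0^td_r(\tau)\,d\tau\,.$$

  By Lemma~\ref{model} we can apply Proposition~\ref{ball} with
  $\delta=3\eta$. For $t\in\{16,40\}$ and small $r$, the number
  $D_r(t)$ therefore differs from
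  $$D(t)=\frac{(t-m(\Sigma_1,t))^{n+1}-(t-m(\Sigma_2,t))^{n+1}}{n+1}$$
  by at most $C\eta$, where $C$ depends only on $n$. By
  \eqref{eq:values} we have $D(16)>0=D(40)$. Choosing $\eta$, then
  $\kappa$, and then $r$ small enough, we obtain
  $D_r(40)<D_r(16)$. Hence $d_r(\tau)<0$ for some $\tau\in(16,40)$.

  This means that $\Capa^\tau=\tau^n\Capa_{(N/\tau)\omega}$ is not
  strongly subadditive. Since $N\to\infty$ as $\kappa\to0$, the
  theorem follows.
\end{proof}

\section{Implications for Choquet integrals and representing measures}

Let $c$ be an increasing set function with $c(\emptyset)=0$. The
Choquet integral of a Borel function $f\geq0$ is
$$\int f\,dc=\int_0^\infty c(\{f>t\})\,dt\,.$$
Such integrals for $\Capa_\omega$ are used by Guedj, Sahin and Zeriahi
\cite{GSZ} to define classes of $\omega$-psh functions. By a theorem
of Choquet, the integral is subadditive in $f$ if and only if $c$ is
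strongly subadditive, see \cite{Ch} and \cite[Chapter~6]{De}.

\begin{corollary}\label{choquet}
  Let $f_1,f_2,\ldots$ be nonnegative Borel functions.
  \begin{enumerate}[$(i)$]
  \item For the capacity of a pseudoconvex domain in $\CC^n$ we have
    $$\int\sum_jf_j\,d\Capa\leq\sum_j\int f_j\,d\Capa\,.$$
  \item On a compact K\"ahler manifold of dimension $n$ we have
    $$\int\sum_jf_j\,d\Capa_\omega\leq(n+1)\sum_j\int
    f_j\,d\Capa_\omega\,.$$
    For $n\geq2$ the constant cannot in general be replaced by $1$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  For finite sums we apply Choquet's theorem to the set functions in
  Theorem~\ref{main} and Proposition~\ref{averaged}. A supremum of
  measures is continuous along increasing sequences of sets, so
  infinite sums follow by monotone convergence. The last assertion
  follows from Theorem~\ref{kahler}.
\end{proof}

For a single compact set, the equilibrium measure is dominated by the
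capacity and has total mass equal to the capacity of the set. Our
method gives an explicit measure that does this for a whole chain of
sets.

\begin{proposition}
  Let $\emptyset=K_0\subseteq K_1\subseteq\ldots\subseteq K_m$ be
  compact subsets of a bounded hyperconvex domain, and let
  $f_{j,s}=-(1-s)\one_{K_{j-1}}-s\one_{K_j}$. Then the measure
  $$\mu=(n+1)\sum_{j=1}^m\int_0^1\one_{K_j\setminus
    K_{j-1}}\MA(Pf_{j,s})\,ds$$
  satisfies $\mu\leq\Capa$ on all Borel sets, and
  $\mu(K_j)=\Capa(K_j)$ for all $j$.
\end{proposition}

\begin{proof}
  The functions $Pf_{j,s}$ depend continuously on $s$ in the uniform
  norm, so the integral is well defined. By Lemmas~\ref{formula}
  and~\ref{energy} and \eqref{eq:local} we have
  $\mu(K_j\setminus K_{j-1})=\Capa(K_j)-\Capa(K_{j-1})$. This proves
  the second assertion.

  Let $A$ be compact. The obstacle $\one_Af_{j,s}$ lies above
  $f_{j,s}$ and agrees with it on $A$. By Lemma~\ref{shield} and the
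  same computation for the sets $A\cap K_j$,
  $$\mu\big(A\cap(K_j\setminus K_{j-1})\big)\leq\Capa(A\cap
  K_j)-\Capa(A\cap K_{j-1})\,.$$
  Summing over $j$ gives $\mu(A)\leq\Capa(A)$. The inequality extends
  to Borel sets by inner regularity.
\end{proof}

In dimension one, Choquet's representation theorem expresses the Green
capacity of a compact set $K$ as the measure of the family of closed
sets that meet $K$. No formula of this kind is available in general.

\begin{corollary}
  Let $X\subseteq\CC^n$ be the unit polydisc with $n\geq2$. There is
  no positive measure $\nu$ on a family of subsets of $X$ such that
  $\Capa(K,X)=\nu\{S\mid S\cap K\neq\emptyset\}$ for all compact sets
  $K\subseteq X$.
\end{corollary}

\begin{proof}
  Suppose that $\nu$ exists. By inclusion and exclusion, the sum in
  Definition~\ref{def} is minus the measure of the family of sets that
  miss $A$ and meet every $E_j$. It is therefore nonpositive for all
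  $k$, which contradicts Theorem~\ref{order3}.
\end{proof}

\end{document}
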